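\documentclass{tac}

\usepackage[all,cmtip]{xy}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathscr C}
\newcommand{\E}{\mathscr E}
\newcommand{\M}{\mathscr M}
\newcommand{\R}{\mathscr R}
\newcommand{\D}{\mathbb D}
\newcommand{\X}{\mathbb X}
\newcommand{\cat}{\mathbf{Cat}}
\newcommand{\set}{\mathbf{Set}}
\newcommand{\Sp}{\mathbf{Sp}}
\newcommand{\Span}{\mathbb S\mathbf{pan}}
\newcommand{\Rel}{\mathbb R\mathbf{el}}
\newcommand{\prof}{\mathbb P\mathbf{rof}}
\newcommand{\src}{\mathrm{src}}
\newcommand{\tgt}{\mathrm{tgt}}
\newcommand{\hto}{\nrightarrow}

\title{Equipments as Double Categories of Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\copyrightyear{2026}

\begin{document}

\maketitle

\begin{abstract}
Every equipment with strong tabulators is shown to be a double category of relations relative to a unique class of spans satisfying three elementary axioms, and every such class occurs. No products, discreteness, local order or Beck-Chevalley condition are assumed. The class of spans comes from a class of arrows exactly when the equipment is cartesian and its objects are discrete. This removes hypotheses from the characterization theorems of Lambert and of Hoshino and Nasu, and examples show that new cases result. Finally, every small equipment embeds fully faithfully in such a double category of relations.
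\end{abstract}

\tableofcontents

\section{Introduction}

Double categories of relations on regular categories were characterized in \cite{Lambert}, following the treatment of bicategories in \cite{CW} and of spans in \cite{Niefield} and \cite{Aleiferi}. That theorem concerns a locally posetal cartesian equipment $\D$ whose objects are discrete. It says that if $\D$ has a subobject comprehension scheme, identifying proarrows $A\hto B$ with subobjects of $A\times B$, then $\D_0$ is regular and $\D\simeq\Rel(\D_0)$.

The result was generalized in \cite{HN}. There it is proved that $\D$ is the double category of relations for a stable orthogonal factorization system on a finitely complete category if, and only if,
\begin{enumerate}
\item[(a)] $\D$ is a cartesian equipment with strong tabulators;
\item[(b)] $\D$ has Beck-Chevalley pullbacks;
\item[(c)] the ``fibrations'' of $\D$, that is, the left legs of tabulators of proarrows $A\hto 1$, are closed under composition.
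\end{enumerate}
Equivalently, $\D$ is a cartesian equipment satisfying (b) with an $\M$-comprehension scheme for a stable system of arrows $\M$. Fibrational accounts appear in \cite{Lawler} and \cite{Nasu}. All of these work with cartesian equipments, and none characterizes a class that includes profunctors, although profunctors have strong tabulators.

The purpose of this paper is to drop every hypothesis except that $\D$ is an equipment with strong tabulators. The role of the factorization system is then played by a \textbf{relation system}. This is a reflective class of spans, stable under restriction, whose reflections survive composition with members of the class. The main result, proved as Theorem \ref{thm:main}, is the following.

\theorem
A double category $\D$ is an equipment with strong tabulators if, and only if, $1\colon\D_0\to\D_0$ extends to an adjoint equivalence $\D\simeq\Rel(\D_0,\R)$ for a relation system $\R$. The system $\R$ is unique.
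\endtheorem

The point of the proof is that strong tabulators already supply as much of the Beck-Chevalley condition as is needed to compute composites (Lemma \ref{lem:key}). The classification then shows what the discarded hypotheses were doing. The next statement is part of Theorem \ref{thm:comprehension}.

\theorem
An equipment has an $\M$-comprehension scheme for some class of arrows $\M$ if, and only if, it is cartesian, its objects are discrete, and it has strong tabulators.
\endtheorem

Thus the cartesian, discreteness and order hypotheses of \cite{Lambert} are all redundant, as is the cartesian hypothesis in the comprehension form of the theorem of \cite{HN}, once $\D_0$ has finite products. In \S\ref{sec:factorization}, the equipments obtained by omitting (b) or (c) are identified. In \S\ref{sec:examples} it is shown that (b), (c) and the cartesian part of (a) each fail in examples satisfying the other conditions. It is also shown there that exactly four equipments with strong tabulators have $\set$ as their underlying category.

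Strong tabulators are necessary for an equivalence, but they are not needed for an embedding. This is Theorem \ref{thm:embedding}.

\theorem
Every small equipment admits a fully faithful pseudo-double functor into some $\Rel(\C,\R)$.
\endtheorem

Several ideas used here are borrowed. The adjunction between spans and proarrows is that of \cite{Niefield}. The third axiom of a relation system is modeled on Day's reflection theorem \cite{Day}. Relations relative to a factorization system go back to \cite{Klein}, \cite{Kelly} and \cite{Pavlovic}. That discreteness allows a two-sided proarrow to be made one-sided is central to \cite{CW}, \cite{HN} and \cite{Nasu}. The closest precedent for the embedding is \cite{Myers}, where a virtual equipment is embedded in the one formed by categories enriched in it. What is asked of the target here is that it have strong tabulators.

Notation follows \cite{Lambert}. Double categories are pseudo, and associators and unitors are suppressed. The external identity is $y$, and the external composite $\otimes$ is written in diagrammatic order. Arrows, and cells as arrows of $\D_1$, are composed by juxtaposition in the usual order. A cell with external source $f$ and target $g$ is said to lie \textbf{over} $(f,g)$. Proarrows $A\hto B$ and globular cells form the category $\D(A,B)$. An \textbf{equipment} is a double category for which $\langle\src,\tgt\rangle\colon\D_1\to\D_0\times\D_0$ is a fibration, or equivalently a bifibration \cite[Theorem 4.1]{Shulman}.

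\section{Double Category Structure of Generalized Relations}
\label{sec:structure}

Let $\C$ be any category. Write $s=(a,b)\colon A\hto B$ for a span with legs $a\colon X\to A$ and $b\colon X\to B$, and $1_A$ for the identity span. Let $s'=(a',b')\colon A'\hto B'$ have apex $X'$. A \textbf{morphism} $s\to s'$ over $(f,g)$ is an arrow $u\colon X\to X'$ with $a'u=fa$ and $b'u=gb$. The morphisms over identities form a category $\Sp(A,B)$.

The \textbf{pushforward} of $s$ along $(f,g)$ is $(fa,gb)$. The \textbf{restriction} $s'[f,g]\colon A\hto B$ is the span with apex $A\times_{A'}X'\times_{B'}B$, if this limit exists. The composite of $s$ and $t$ by pullback, if it exists, is written $s\odot t$.

Given a class of spans $\R$, let $\R(A,B)$ be the full subcategory of $\Sp(A,B)$ on its members. A morphism $u\colon s\to s'$ of $\Sp(A,B)$ is an \textbf{$\R$-equivalence} if every morphism from $s$ to an object of $\R(A,B)$ factors uniquely through $u$.

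\definition\label{def:system}
A class of spans $\R$ is a \textbf{relation system} if
\begin{enumerate}
\item[(R1)] for $m\in\R$, all restrictions $m[f,g]$ exist and, however they are chosen, lie in $\R$;
\item[(R2)] each $\R(A,B)$ is reflective in $\Sp(A,B)$;
\item[(R3)] for $m\in\R$ and an $\R$-equivalence $u$, the morphisms $m\odot u$ and $u\odot m$ are $\R$-equivalences whenever the feet match.
\end{enumerate}
\enddefinition

By (R1), the class $\R$ is closed under isomorphism, and $m\odot s$ and $s\odot m$ exist for $m\in\R$ and any span $s$ with matching foot. So (R3) makes sense. Write $s\to Ls$ for the reflection. As for any reflective subcategory, $u$ is an $\R$-equivalence exactly when $Lu$ is invertible, and an $\R$-equivalence with codomain in $\R$ is a reflection.

\lemma\label{lem:push}
Assume \textup{(R1)}, and let $u\colon s\to s'$ be an $\R$-equivalence. For $m\in\R$, every morphism $s\to m$ over any $(f,g)$ factors through $u$ by a unique morphism over $(f,g)$. Equivalently, every pushforward of $u$ is an $\R$-equivalence.
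\endlemma
\proof
Morphisms $s\to m$ over $(f,g)$ correspond, naturally in $s$, to morphisms $s\to m[f,g]$ over identities. They also correspond to morphisms over identities from the pushforward of $s$ to $m$.
\endproof

It is convenient to build the double category as a virtual one first. Recall from \cite{CS} that the source of a cell in a virtual double category is a composable string of proarrows, possibly empty. Call a cell with identity sides \textbf{composing} if every cell whose source contains its source as a consecutive substring factors uniquely through it. By \cite[Theorem 5.2]{CS}, a virtual double category comes from a double category exactly when every string is the source of a composing cell. Functors between such virtual double categories are the lax functors, and they are pseudo exactly when they preserve composing cells.

\definition
Let $\R$ be a relation system on $\C$. The virtual double category $\Rel(\C,\R)$ has underlying category $\C$, and its proarrows are the spans in $\R$. A cell $(m_1,\dots,m_n)\Rightarrow m$ over $(f,g)$ is a morphism of spans
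\[ m_1\odot\dots\odot m_n\longrightarrow m \]
over $(f,g)$. For $n=0$ the domain is an identity span.
\enddefinition

Such a cell sends compatible tuples $(x_1,\dots,x_n)$ of generalized elements of the apexes to generalized elements of the apex of $m$. Cells are composed by substitution, which is associative and unital.

\proposition\label{prop:construction}
$\Rel(\C,\R)$ is an equipment, with $m\otimes n=L(m\odot n)$ and $y_A=L1_A$. Cells $y_X\Rightarrow m$ over $(a,b)$ correspond naturally to morphisms $1_X\to m$ over $(a,b)$.
\endproposition
\proof
Given a string $(m_1,\dots,m_n)$ with $n\geq0$, let $u$ be the reflection of $m_1\odot\dots\odot m_n$. For any strings $(r_1,\dots,r_j)$ and $(t_1,\dots,t_k)$ in $\R$ with matching feet,
\[ r_1\odot\dots\odot r_j\odot u\odot t_1\odot\dots\odot t_k \]
is an $\R$-equivalence, by $j+k$ applications of (R3). By Lemma \ref{lem:push}, this says that $u$ is a composing cell. So $\Rel(\C,\R)$ is a double category with the stated composites and identities. The last assertion is the universal property of $1_X\to L1_X$. The projections $m[f,g]\to m$ are cartesian cells, so the double category is an equipment.
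\endproof

If $\C$ has pullbacks and $\R$ consists of all spans, this is $\Span(\C)$. If $\C$ is regular and $\R$ consists of the jointly monic spans, it is $\Rel(\C)$. In general $\R$ need not contain the identity spans.

\section{Tabulators and Composition}
\label{sec:tabulators}

Fix an equipment $\D$ and put $\C=\D_0$. Each arrow $f$ has a companion $f_!$ and a conjoint $f^*$. These come with cells $\lambda_f\colon y\Rightarrow f_!$ and $\kappa'_f\colon f^*\Rightarrow y$ over $(1,f)$, and cells $\lambda'_f\colon f_!\Rightarrow y$ and $\kappa_f\colon y\Rightarrow f^*$ over $(f,1)$, such that $\lambda'_f\lambda_f=y_f=\kappa'_f\kappa_f$. By \cite[\S4]{Shulman}, the cells
\[
\lambda'_f\otimes1\otimes\kappa'_g\colon f_!\otimes p\otimes g^*\Rightarrow p
\qquad\text{and}\qquad
\kappa_f\otimes1\otimes\lambda_g\colon p\Rightarrow f^*\otimes p\otimes g_!
\]
are cartesian and opcartesian respectively, and so are their one-sided versions. Call a cell $y_X\Rightarrow p$ an \textbf{element} of $p$.

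\definition
$\D$ has \textbf{tabulators} if the functor $y\colon\D_0\to\D_1$ has a right adjoint $\top$. The counit is then a universal element $\tau_p\colon y_{\top p}\Rightarrow p$, lying over a span $Gp=(l,r)$. Tabulators are \textbf{strong} if each $\tau_p$ is opcartesian. A span is \textbf{tabulating} if it is isomorphic in $\Sp(A,B)$ to some $Gp$.
\enddefinition

For a span $s=(a,b)$, put $Fs=a^*\otimes b_!$. It has the opcartesian element $\xi_s=\kappa_a\otimes\lambda_b$. This defines functors $F\colon\Sp(A,B)\to\D(A,B)$.

\lemma\label{lem:adjunction}
Suppose that $\D$ has tabulators.
\begin{enumerate}
\item $F\dashv G$. The functors $G$ are all fully faithful if, and only if, tabulators are strong.
\item $G(f_!\otimes p\otimes g^*)$ is the restriction $(Gp)[f,g]$. Its projection to $\top p$ classifies the composite of the universal element with the cartesian cell.
\item Suppose that tabulators are strong, and let $\R$ be the class of tabulating spans. Then \textup{(R1)} and \textup{(R2)} hold, and $u$ is an $\R$-equivalence exactly when $Fu$ is invertible. An element of $q$ over the legs of $s$ is opcartesian exactly when the induced morphism $s\to Gq$ is an $\R$-equivalence.
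\end{enumerate}
\endlemma
\proof
(1) Globular cells $Fs\Rightarrow p$ and morphisms $s\to Gp$ both correspond to elements of $p$ over the legs of $s$. The counit $FGp\Rightarrow p$ is the factorization of $\tau_p$ through $\xi_{Gp}$, so it is invertible exactly when $\tau_p$ is opcartesian.

(2) Composition with the cartesian cell is a bijection from elements of $f_!\otimes p\otimes g^*$ over $(a,b)$ to elements of $p$ over $(fa,gb)$. So the tabulator has the universal property of the required limit.

(3) Axiom (R1) follows from (2). By (1), $G$ is the inclusion of a reflective subcategory with reflector $F$, which gives (R2) and the description of equivalences. An element is opcartesian exactly when the induced cell $Fs\Rightarrow q$ is invertible, and that cell is $F(s\to Gq)$ followed by the counit.
\endproof

Earlier characterizations compare $\odot$ with $\otimes$ by means of the Beck-Chevalley condition for all pullbacks. The next lemma shows that the comparison is automatically invertible when one of the spans is tabulating.

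\lemma\label{lem:key}
Suppose that $\D$ has strong tabulators. Let $p\colon A\hto B$ have $Gp=(l,r)$. Let $\xi\colon y_X\Rightarrow q$ be an opcartesian element of $q\colon B\hto C$ over $(a,b)$. Form the pullback $P=\top p\times_BX$ with projections $\pi_1$ and $\pi_2$. Then the composite
$$\xymatrix@C=4em{
\ar@{}[dr]|{\tau_py_{\pi_1}} P\ar[d]_{l\pi_1}\ar[r]^y|-@{|} & \ar@{}[dr]|{\xi y_{\pi_2}} P\ar[d]\ar[r]^y|-@{|} & P\ar[d]^{b\pi_2}\\
A\ar[r]_p|-@{|} & B\ar[r]_q|-@{|} & C
}$$
is an opcartesian element of $p\otimes q$. The same holds with the two sides exchanged.
\endlemma
\proof
The pullback exists by Lemma \ref{lem:adjunction}(2). It can be assumed that $q=a^*\otimes b_!$ and $\xi=\kappa_a\otimes\lambda_b$. Consider the element
\[ \sigma=\tau_py_{\pi_1}\otimes\kappa_ay_{\pi_2}\colon y_P\Rightarrow p\otimes a^* \]
over $(l\pi_1,\pi_2)$. Its composite with the cartesian cell $1_p\otimes\kappa'_a$ is
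\[ \tau_py_{\pi_1}\otimes y_{a\pi_2}=\tau_py_{\pi_1}. \]
By Lemma \ref{lem:adjunction}(2), $\sigma$ is therefore a universal element of $p\otimes a^*$. Since tabulators are strong, it is opcartesian. By interchange, the displayed cell is
\[ \sigma\otimes\lambda_by_{\pi_2}=(1_{p\otimes a^*}\otimes\lambda_b)\,\sigma, \]
which is a composite of opcartesian cells. The other case is symmetric.
\endproof

\section{Characterization Theorem}
\label{sec:characterization}

The main result can now be proved.

\theorem\label{thm:main}
If $\R$ is a relation system on $\C$, then $\Rel(\C,\R)$ is an equipment with strong tabulators, and its tabulating spans are the members of $\R$. Conversely, if $\D$ is an equipment with strong tabulators, then its tabulating spans form a relation system $\R$, and $1\colon\D_0\to\D_0$ extends to an adjoint equivalence
\[ \D\simeq\Rel(\D_0,\R). \]
Thus relation systems on $\C$ correspond bijectively to equipments with strong tabulators and underlying category $\C$, up to equivalence fixing $\C$.
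\endtheorem
\proof
Let $m=(l,r)\in\R$ have apex $S$. By Proposition \ref{prop:construction}, elements $y_X\Rightarrow m$ correspond to arrows $X\to S$. So $S$ is the tabulator of $m$ and $Gm=m$. Cells $m\Rightarrow n$ over $(f,g)$ and elements $y_S\Rightarrow n$ over $(fl,gr)$ are both given by the morphisms of spans $m\to n$ over $(f,g)$. Hence the universal element is opcartesian.

Conversely, let $\D$ have strong tabulators. Axioms (R1) and (R2) hold by Lemma \ref{lem:adjunction}. Lemma \ref{lem:key} gives an isomorphism
\[ F(Gp\odot s)\cong p\otimes Fs. \]
It is natural in $s$, because $(Fu)\xi_s=\xi_{s'}y_u$ for $u\colon s\to s'$. So if $Fu$ is invertible, then so is $F(Gp\odot u)$. Together with the symmetric statement, this is (R3).

Now extend $G$ to a functor of virtual double categories $\D\to\Rel(\D_0,\R)$. A generalized element of $Gp_1\odot\dots\odot Gp_n$ at stage $X$ is an externally composable tuple of elements $x_i\colon y_X\Rightarrow p_i$. For a cell $\theta\colon p_1\otimes\dots\otimes p_n\Rightarrow q$, define $G\theta$ by
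\[ (x_1,\dots,x_n)\longmapsto\theta\,(x_1\otimes\dots\otimes x_n). \]
For $n=0$, it sends an arrow $a$ to $\theta y_a$. Identities are preserved, and the interchange law shows that composition of cells is preserved.

Let $P$ be the apex of $Gp_1\odot\dots\odot Gp_n$, and let $\omega\colon y_P\Rightarrow p_1\otimes\dots\otimes p_n$ be the external composite of the generic tuple. The element $\omega$ is opcartesian. This is trivial for $n=0$, is the hypothesis for $n=1$, and follows for larger $n$ by induction from Lemma \ref{lem:key}. Since $G\theta$ is the arrow classifying $\theta\omega$, the assignment $\theta\mapsto G\theta$ is bijective on cells with any given boundary.

Every proarrow of $\Rel(\D_0,\R)$ is isomorphic to some $Gp$. It follows that $G$ preserves composing cells, and so is a pseudo-double functor. It is the identity on $\D_0$, and it is fully faithful and essentially surjective on proarrows. Hence it is part of an adjoint equivalence \cite[\S7]{Shulman}. Finally, an equivalence fixing $\C$ preserves the class of tabulating spans, which gives the bijection.
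\endproof

Two standing hypotheses of the earlier work can now be read off from $\R$. Recall that $\D$ is \textbf{unit-pure} if $y$ is fully faithful. A commutative square $f\pi_1=g\pi_2$, with vertices $P$ and $B$, satisfies \textbf{Beck-Chevalley} if the element
\[ \beta=\lambda_fy_{\pi_1}\otimes\kappa_gy_{\pi_2}\colon y_P\Rightarrow f_!\otimes g^* \]
is opcartesian, so that $\pi_1^*\otimes(\pi_2)_!\cong f_!\otimes g^*$. Say that $\D$ has \textbf{Beck-Chevalley pullbacks} if $\C$ has pullbacks and they all satisfy this condition.

Let $i\colon 1_B\to Gy_B$ be the reflection. By Lemma \ref{lem:adjunction}, the square satisfies Beck-Chevalley exactly when
\begin{equation}\label{eq:BC}
\langle\pi_1,\,if\pi_1,\,\pi_2\rangle\colon(\pi_1,\pi_2)\longrightarrow(Gy_B)[f,g]
\end{equation}
is an $\R$-equivalence.

\proposition\label{prop:BC}
Let $\D=\Rel(\C,\R)$.
\begin{enumerate}
\item $\D$ has Beck-Chevalley pullbacks if, and only if, $\C$ has pullbacks and \textup{(R3)} holds for all spans $m$.
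\item $\D$ is unit-pure if, and only if, $\R$ contains the identity spans. In that case it has Beck-Chevalley pullbacks.
\end{enumerate}
\endproposition
\proof
(1) For a pullback square, the morphism (\ref{eq:BC}) is $(1,f)\odot i\odot(g,1)$, so the condition is sufficient. Conversely, for $t=(c,f)$ and $s=(g,d)$, interchange gives
\[ \xi_ty_{\pi_1}\otimes\xi_sy_{\pi_2}=(\kappa_c\otimes1\otimes\lambda_d)\,\beta. \]
If $\beta$ is always opcartesian, then $F(t\odot s)\cong Ft\otimes Fs$ naturally. So the morphisms inverted by $F$ are stable under composition with all spans.

(2) The unit of $y\dashv\top$ is the reflection $i$, and it is invertible exactly when $1_B\in\R$. In that case the restrictions $1_B[f,g]$ provide pullbacks. Moreover, each span $(a,b)$ is the composite $(a,1)\odot(1,b)$ of two restrictions of identity spans, so (R3) extends to all spans.
\endproof

The last assertion of (2) is known \cite[Proposition 5.2.3]{Aleiferi}.

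\section{Comprehension Schemes}
\label{sec:comprehension}

In this section $\C$ has finite products, so that $\Sp(A,B)\cong\C/(A\times B)$. Classes of arrows are assumed closed under composition with isomorphisms. For such a class $\M$, let $\M/Y$ be the full subcategory of $\C/Y$ on its members. Let $\R_\M$ be the class of spans $(a,b)$ with $\langle a,b\rangle\in\M$. An \textbf{$\M$-equivalence over $Y$} is a morphism of $\C/Y$ which is an $\R_\M$-equivalence of spans $Y\hto1$.

\definition
An equipment $\D$ has an \textbf{$\M$-comprehension scheme} if $\D_0$ has finite products, $\D$ has tabulators, and $G$ induces equivalences $\D(A,B)\simeq\M/(A\times B)$.
\enddefinition

No cartesian structure on $\D$ is assumed here. By Lemma \ref{lem:adjunction}, the definition says that tabulators are strong and that the tabulating spans form $\R_\M$. Taking $B=1$ shows that $\M$ must be the class of fibrations of $\D$.

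\definition
$\M$ is a \textbf{comprehension class} if
\begin{enumerate}
\item[(C1)] all pullbacks of arrows of $\M$ exist and lie in $\M$;
\item[(C2)] each $\M/Y$ is reflective in $\C/Y$;
\item[(C3)] whenever $u$ is an $\M$-equivalence over $Y$, the morphism $Z\times u$ is one over $Z\times Y$ for every object $Z$, and $m\times_Yu$ is one over $Y$ for every $m\in\M/Y$.
\end{enumerate}
\enddefinition

Suppose that (C1) and (C2) hold. A replete reflective subcategory is closed under those limits that exist. So $\M$ contains the isomorphisms, and $\M/Y$ is closed under binary products in $\C/Y$. Also, by Lemma \ref{lem:push}, an $\M$-equivalence over $Y$ remains one over $Y'$ after pushing forward along any $Y\to Y'$.

\lemma\label{lem:class}
$\R_\M$ is a relation system if, and only if, $\M$ is a comprehension class.
\endlemma
\proof
Restriction along $(f,g)$ is pullback along $f\times g$, and $Y\cong Y\times1$. So (R1) and (R2) are equivalent to (C1) and (C2). Assume these.

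Suppose that (R3) holds and that $u$ is an equivalence over $Y$. View $u$ in $\Sp(1,Y)$. Composing it with the span $Z\leftarrow Z\to1$, which lies in $\R_\M$, gives $Z\times u$. Next push $u$ forward along the diagonal to $\Sp(Y,Y)$, and view $m\in\M/Y$ as a span $1\hto Y$. Then $m\odot u$ is $m\times_Yu$. This proves (C3).

Suppose that (C3) holds. Let $m\in\M/(A\times B)$, and let $u$ be an equivalence over $B\times C$. Then
\[ (m\times C)\times_{A\times B\times C}(A\times u) \]
is an equivalence over $A\times B\times C$, and its pushforward to $A\times C$ is $m\odot u$. The case of $u\odot m$ is symmetric.
\endproof

Recall \cite[\S4]{Aleiferi} that $\D$ is \textbf{cartesian} if $\D_0$ and $\D_1$ have finite products preserved by $\src$, $\tgt$, $y$ and $\otimes$. The product is then a pseudo-double functor, so it preserves companions and conjoints. An object $B$ is \textbf{discrete} if the pullback square $(1\times\Delta)\Delta=(\Delta\times1)\Delta$ satisfies Beck-Chevalley, giving the Frobenius Law
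\begin{equation}\label{eq:frob}
\Delta^*\otimes\Delta_!\cong(1\times\Delta)_!\otimes(\Delta\times1)^*.
\end{equation}
In the next two proofs, $(d,c)=Gy_B$ has apex $E$, and $i\colon B\to E$ is the unit. Thus $di=ci=1$.

\proposition\label{prop:cartesian}
If $\M$ is a comprehension class, then $\D=\Rel(\C,\R_\M)$ is cartesian and its objects are discrete.
\endproposition
\proof
If $m\in\M/Y$ and $m'\in\M/Y'$, then $m\times m'$ is the product over $Y\times Y'$ of $m\times Y'$ and $Y\times m'$. It therefore lies in $\M$. So $\R_\M$ contains $1_1$ and is closed under products of spans. Hence $\D_1$ has finite products, preserved by $\src$ and $\tgt$, and $y_1$ is terminal.

Let $u$ be an equivalence over $Y$, and let $X'\to Y'$ be any arrow. Then $u\times X'$ is an equivalence over $Y\times X'$ by (C3), and so over $Y\times Y'$ by pushforward. Applying this in each variable shows that a product of equivalences is an equivalence. Hence the canonical map $L(s\times s')\to Ls\times Ls'$ is invertible. Taking $s$ and $s'$ to be identity spans shows that $y$ preserves binary products. Taking $s=m\odot n$ and $s'=m'\odot n'$ shows that $\otimes$ does. So $\D$ is cartesian.

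For discreteness, let $m\colon S\to W\times B$ lie in $\M$. Form $S\times_BE$ using either leg of $E$, and regard it as lying over $W\times B\times B$, the last coordinate being the other leg. It is the product, in that slice, of $m\times B$ and $W\times E$. So it lies in $\M$. The map $S\to S\times_BE$ induced by $i$ is the product of $m\times B$ with $W\times i$. So it is an equivalence over $W\times B\times B$, by (C3).

Since $Gy_{B^3}=(Gy_B)^3$, the codomain of (\ref{eq:BC}) for the square in question has as its apex the object of zigzags
\[ Z=\{(e,e',e'')\in E^3\mid ce=ce',\ de'=de''\}. \]
It lies over $B^4$ by $(de,de',ce,ce'')$, and (\ref{eq:BC}) is $\langle i,i,i\rangle\colon B\to Z$. This map factors as
\[ B\xrightarrow{\ i\ }E\longrightarrow\{(e,e')\mid ce=ce'\}\longrightarrow Z, \]
where the last two maps are instances of the previous paragraph. The three maps are thus equivalences over $B^2$, $B^3$ and $B^4$ respectively. Pushing the first two forward along the evident diagonals makes all three into equivalences over $B^4$. Hence $B$ is discrete.
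\endproof

The converse is close to the result of \cite{Nasu} that cartesian equipments satisfying the Frobenius Law come from fibrations. Tabulators allow a short direct proof that needs no coherence for the duality.

\proposition\label{prop:converse}
A cartesian equipment with strong tabulators and discrete objects has an $\M$-comprehension scheme, where $\M$ is its class of fibrations.
\endproposition
\proof
Write $t$ for any arrow to $1$. Put $\varepsilon=\Delta^*\otimes t_!\colon B\times B\hto1$ and $\eta=t^*\otimes\Delta_!\colon1\hto B\times B$. Define
\[ \Phi\colon\D(A,B)\to\D(A\times B,1),\qquad\Phi p=(p\times y_B)\otimes\varepsilon. \]
It suffices to show that $\Phi$ is essentially surjective and that $\top\Phi p\cong\top p$ over $A\times B$. For then $(a,b)$ is tabulating exactly when $(\langle a,b\rangle,t)$ is.

Conjugating (\ref{eq:frob}) by the order-reversing automorphisms of $B^2$ and $B^3$ gives $(\Delta\times1)_!\otimes(1\times\Delta)^*\cong\Delta^*\otimes\Delta_!$. Therefore
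\[ (\eta\times y_B)\otimes(y_B\times\varepsilon)\cong(t\times1)^*\otimes\Delta^*\otimes\Delta_!\otimes(1\times t)_!\cong y_B. \]
Given $q\colon A\times B\hto1$, put $p=(y_A\times\eta)\otimes(q\times y_B)$. Since $\times$ is a pseudo-double functor,
\[ \Phi p\cong\bigl(y_A\times((\eta\times y_B)\otimes(y_B\times\varepsilon))\bigr)\otimes q\cong q. \]
So $\Phi$ is essentially surjective.

Next consider the proarrows $A\times B\hto B$ given by
\[ P(p)=(1_A\times\Delta)_!\otimes(\Phi p\times y_B),\qquad Q(p)=(p\times y_B)\otimes\Delta^*. \]
By (\ref{eq:frob}), there are isomorphisms, natural in $p$,
\begin{align*}
P(p)&\cong(p\times y_B)\otimes(1\times\Delta)_!\otimes(\Delta\times1)^*\otimes(t\times1)_!\\
&\cong(p\times y_B)\otimes\Delta^*\otimes\Delta_!\otimes(t\times1)_!\;\cong\;Q(p).
\end{align*}
The right adjoint $\top$ preserves products. So by Lemma \ref{lem:adjunction}(2), naturally in $p$,
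\begin{itemize}
\item $\top P(p)$ is the pullback of $\top\Phi p\to A\times B$ along $1\times d\colon A\times E\to A\times B$;
\item $\top Q(p)$ is the pullback of $\top p\to A\times B$ along $1\times c\colon A\times E\to A\times B$.
\end{itemize}
In both cases the legs are the projection to $A\times E$ followed by $(a,e)\mapsto(a,de)$ and $(a,e)\mapsto ce$.

The proarrow $p_0=t_!\otimes t^*\colon A\hto B$ is a restriction of $y_1$. So it is terminal in $\D(A,B)$ and has tabulator $A\times B$. Also $\Phi p_0\cong t_!$ has tabulator $A\times B$. Thus $\top P(p_0)$ and $\top Q(p_0)$ are both $A\times E$. Naturality with respect to $p\Rightarrow p_0$ gives a commutative square
$$\xymatrix{
\top P(p)\ar[d]\ar[r]^\cong & \top Q(p)\ar[d]\\
A\times E\ar[r]_\gamma^\cong & A\times E
}$$
in which $\gamma$ commutes with the legs. In particular $(1\times c)\gamma=1\times c$. The pullback of the left side along $1\times i$ is $\top\Phi p$, since $di=1$. The pullback of the right side along $\gamma(1\times i)$ is $\top p$, since $(1\times c)\gamma(1\times i)=1$. Hence $\top\Phi p\cong\top p$ over $A\times B$.
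\endproof

\theorem\label{thm:comprehension}
For an equipment $\D$ the following are equivalent:
\begin{enumerate}
\item $\D$ has an $\M$-comprehension scheme for some class of arrows $\M$;
\item $\D$ is cartesian, its objects are discrete, and it has strong tabulators;
\item $\D_0$ has finite products, and $1\colon\D_0\to\D_0$ extends to an adjoint equivalence $\D\simeq\Rel(\D_0,\R_\M)$ for a comprehension class $\M$.
\end{enumerate}
In \textup{(1)} and \textup{(3)}, $\M$ is the class of fibrations of $\D$.
\endtheorem
\proof
Theorem \ref{thm:main} and Lemma \ref{lem:class} show that (1) implies (3). Proposition \ref{prop:cartesian} and Theorem \ref{thm:main} show that (3) implies (2). Proposition \ref{prop:converse} shows that (2) implies (1).
\endproof

\section{Conditions for Factorization and Regularity}
\label{sec:factorization}

Conditions (b) and (c) of the introduction can now be treated separately. The passage from reflections to factorizations in the next proof is standard; compare \cite{CJKP}. Stability of a left class under pullback along the right class is usually called the Frobenius condition \cite{BG}.

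\proposition\label{prop:OFS}
Let $\C$ have finite products. A class $\M$ is a comprehension class closed under composition if, and only if, it is the right class of an orthogonal factorization system $(\E,\M)$ such that pullbacks of arrows of $\M$ exist and $\E$ is stable under pullback along product projections and along arrows of $\M$.
\endproposition
\proof
Let $\M$ be a comprehension class closed under composition. Let $\E$ consist of the arrows $e\colon X\to Y$ for which $e\to1_Y$ is an $\M$-equivalence over $Y$. By Lemma \ref{lem:push}, $\E$ is left orthogonal to $\M$.

Factor an arrow $f$ as $mu$, where $u\colon X\to S$ is its reflection and $m\in\M$. To see that $u\in\E$, suppose that $u=nx$ with $n\in\M/S$. Since $mn\in\M$, there is a unique $x'$ with $x'u=x$ and $mnx'=m$. Then $nx'u=u$, so $nx'=1$ by uniqueness for the reflection. Thus $x'$ is the unique section of $n$ with $x'u=x$, as required. So $(\E,\M)$ is an orthogonal factorization system.

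Let $e\colon X\to Y$ lie in $\E$. Then $Z\times e\in\E$ by (C3). For $m\in\M/Y$, the pullback of $e$ along $m$ is an equivalence over $Y$ with codomain $m$, again by (C3). It is therefore a reflection, and so lies in $\E$.

Conversely, a factorization system as described satisfies (C1) and (C2), and $\M$ is closed under composition. Pullback along a projection or an arrow of $\M$ preserves factorizations. It therefore preserves reflections, and hence equivalences. Pushing forward in the second case gives (C3).
\endproof

\lemma\label{lem:stable}
For a comprehension class $\M$, the equipment $\Rel(\C,\R_\M)$ has Beck-Chevalley pullbacks if, and only if, $\C$ has pullbacks and $\M$-equivalences are stable under pullback along all arrows.
\endlemma
\proof
Use Proposition \ref{prop:BC}(1). Composition with a span is a pullback followed by a pushforward. Conversely, pullback along $f\colon X\to Y$ is composition with $(1,f)$, applied to spans $Y\hto1$.
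\endproof

A class satisfying (C1) and (C2) whose equivalences are stable under all pullbacks is a \textbf{reflective subfibration} of the codomain fibration, in the terminology of \cite{RSS}. It satisfies (C3) automatically.

\corollary\label{cor:HN}
Let $\D$ be an equipment with underlying category $\C$.
\begin{enumerate}
\item $\D$ is cartesian with strong tabulators and Beck-Chevalley pullbacks if, and only if, $\C$ is finitely complete and $\D\simeq\Rel(\C,\R_\M)$ for a reflective subfibration $\M$.
\item $\D$ is cartesian with strong tabulators, discrete objects and fibrations closed under composition if, and only if, $\D\simeq\Rel(\C,\R_\M)$ for a factorization system as in Proposition \ref{prop:OFS}.
\end{enumerate}
\endcorollary
\proof
Beck-Chevalley pullbacks make every object discrete. Now apply Theorem \ref{thm:comprehension}, together with Lemma \ref{lem:stable} for (1) and Proposition \ref{prop:OFS} for (2).
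\endproof

For a factorization system, the $\M$-equivalences are stable under all pullbacks exactly when $\E$ is. So the intersection of the two cases is the theorem of \cite{HN}. The theorem of \cite{Lambert} takes the following form.

\corollary\label{cor:regular}
Let $\D$ be an equipment with tabulators such that each $G$ is an equivalence from $\D(A,B)$ to the category of jointly monic spans $A\hto B$. If $\D_0$ has a terminal object, then $\D_0$ is regular and $\D\simeq\Rel(\D_0)$.
\endcorollary
\proof
Tabulators are strong by Lemma \ref{lem:adjunction}, so Theorem \ref{thm:main} applies. Identity spans are jointly monic, so $\D$ has Beck-Chevalley pullbacks by Proposition \ref{prop:BC}. Hence $\D_0$ is finitely complete, and the monomorphisms form a comprehension class. The reflections are image factorizations, and they are pullback-stable by Lemma \ref{lem:stable}. So $\D_0$ is regular and $\Rel(\D_0,\R)=\Rel(\D_0)$.
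\endproof

This special case is a double-categorical form of the classical fact that associativity of relational composition forces regularity; see \cite{Klein} and \cite{FS}.

\section{Examples and Counterexamples}
\label{sec:examples}

The first example lies outside the reach of comprehension schemes for a class of arrows.

\example
$\prof$ has strong tabulators, and its tabulating spans are the two-sided discrete fibrations. These therefore form a relation system on $\cat$. By Theorem \ref{thm:main}, $\prof$ is the only equipment over $\cat$, up to equivalence, whose tabulators identify proarrows with two-sided discrete fibrations. This is a two-sided version of the comprehension scheme for discrete opfibrations proposed in the prospectus of \cite{Lambert}. The class is not of the form $\R_\M$, since it is not closed under exchanging legs.
\endexample

The next two examples satisfy (a) and (c), but not (b).

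\example
Restrict $\prof$ to groupoids. A span of groupoids is a two-sided discrete fibration exactly when its pairing is a covering. So there is an $\M$-comprehension scheme with $\M$ the coverings, and the factorization system is the comprehensive one \cite{SW}. Let $f$ and $g$ be the two points of the contractible groupoid on two objects. Their pullback is empty, whereas $f_!\otimes g^*$ is a singleton. So Beck-Chevalley fails.
\endexample

\example\label{ex:support}
In $\set$, let $\M$ consist of the bijections and the functions with empty domain. A map in a slice is an $\M$-equivalence exactly when its domain and codomain are both empty or both nonempty. So $\M$ is a comprehension class, and it is closed under composition. The equivalence $1\to2$ over $2$ pulls back along the other point to $\emptyset\to1$, so (b) fails.

Each $\D(A,B)$ is equivalent to a poset, and the objects are discrete, but $\D$ is not unit-pure. Results deducing unit-purity or Beck-Chevalley from discreteness, as in \cite{Lambert26}, thus need more than an order on proarrows. Here the preorder on parallel arrows is not antisymmetric.
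\endexample

The next example satisfies (a) and (b), and is even unit-pure, but it does not satisfy (c).

\example
Let $\C$ be the category of sets with a subset of marked points, and functions preserving marked points. Let $\M$ consist of the arrows each of whose fibers is either entirely marked or entirely unmarked. The reflection marks every point that shares a fiber with a marked point. Pulling back along $h\colon Z\to Y$ copies the fiber over $hz$ if $z$ is marked, and copies it without its marks otherwise. This preserves $\M$ and commutes with the reflection. So $\M$ is a reflective subfibration, and it contains all injections. Both arrows of
\[ (\{0,1\},\{0\})\longrightarrow(\{0,1\},\{0,1\})\longrightarrow(1,1) \]
lie in $\M$, but their composite does not.
\endexample

The last counterexample satisfies everything in (a), (b) and (c) except that it is not cartesian. So in Theorem \ref{thm:comprehension} it would not be enough to ask for comprehension of proarrows $A\hto1$ alone.

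\example
Let $\C$ be the category of $\Gamma$-sets for a nontrivial group $\Gamma$. Let $\R$ consist of the jointly monic spans whose image in $A\times B$ is invariant under $\Gamma\times\Gamma$. These correspond to subsets of $A/\Gamma\times B/\Gamma$. Axiom (R1) is clear, and the reflection sends a span to its image in $A/\Gamma\times B/\Gamma$. Two points of one orbit can be translated to coincide, so the image of $s\odot t$ is the relational composite of the images of $s$ and $t$. Hence (R3) holds for all spans.

Thus $\Rel(\C,\R)$ has strong tabulators and Beck-Chevalley pullbacks, and its fibrations are the monomorphisms. The proarrow $y_A$ is the relation of lying in the same orbit. So $y_\Gamma\times y_\Gamma$ is the total relation while $y_{\Gamma\times\Gamma}$ is not, and the equipment is not cartesian.
\endexample

Over a given category, the axioms can be restrictive enough to solve completely.

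\proposition
Up to equivalence, there are exactly four equipments with strong tabulators and underlying category $\set$. They are $\Span(\set)$, $\Rel(\set)$, the equipment of Example \ref{ex:support}, and the equipment with one proarrow $A\hto B$ for each pair of sets and one cell for each boundary.
\endproposition
\proof
These four have strong tabulators, the last being given by the class of bijections. Let $\R$ be any relation system on $\set$, and view a span as a family of fibers indexed by $A\times B$.

A fiber of $Ls$ with at least two elements lies in the image of $s$. Otherwise, moving a missed element within its fiber would give a second endomorphism of $Ls$ under $s$. Hence $E_A=L1_A$ is a reflexive relation on $A$. By Lemma \ref{lem:push}, all functions preserve these relations. So either every $E_A$ is equality or every $E_A$ is total.

In the first case, Proposition \ref{prop:BC} shows that passing to a fiber preserves equivalences. So the reflection is computed fiberwise, and $\R$ consists of the spans with all fibers in $\R(1,1)$. The reflective subcategory $\R(1,1)$ of $\set$ contains $\emptyset$, which is a fiber of $1_2$, and it is closed under products and retracts. It therefore consists either of the sets with at most one element or of all sets. This gives $\Rel(\set)$ and $\Span(\set)$.

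In the second case, let $m\in\R(A,B)$ have nonempty apex $S$. By (R3), the map $m\to E_A\odot m\odot E_B$ is an equivalence, and its codomain has apex $A\times S\times B$. So it has a unique retraction over $A\times B$. Existence shows that all fibers of $m$ are nonempty. If $A\times B$ has at least two elements, then each fiber of $A\times S\times B$ has a point outside the image of $S$, so uniqueness makes all fibers of $m$ singletons. If $A\times B$ is a singleton, restricting to $2\times1$ gives the same conclusion.

So each member of $\R$ is empty or has bijective pairing. The spans with bijective pairing are terminal, and hence lie in $\R$. If one empty span with nonempty feet lies in $\R$, then all empty spans do, by (R1). This leaves the two remaining systems.
\endproof

\section{Embedding Theorem}
\label{sec:embedding}

Now drop the assumption of tabulators altogether. Call a pseudo-double functor $J$ \textbf{fully faithful} if $J_0$ and $J_1$ are.

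Two known facts are needed. First, in any equipment, $f\mapsto f_!$ is pseudo-functorial, and cells $p\Rightarrow q$ over $(f,g)$ correspond bijectively to globular cells
\begin{equation}\label{eq:mate}
p\otimes g_!\Rightarrow f_!\otimes q.
\end{equation}
Under this correspondence, both compositions of cells become pasting \cite{GP}, \cite{Shulman}. Second, for a presheaf topos $\mathscr S$, the equipment $\prof(\mathscr S)$ of internal categories, functors and profunctors has strong tabulators \cite[Proposition 5.15]{Koudenburg}. In it, globular cells $u_!\Rightarrow v_!$ correspond to internal natural transformations $v\Rightarrow u$.

\theorem\label{thm:embedding}
For every small equipment $\D$, there are a category $\C$, a relation system $\R$ on $\C$, and a fully faithful pseudo-double functor $\D\to\Rel(\C,\R)$.
\endtheorem
\proof
The first step is to make composition strict. Let $\Sigma$ be the category with the objects of $\D$ whose morphisms are composable words
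\[ w=(f_0,p_1,f_1,\dots,p_n,f_n),\qquad n\geq0, \]
made alternately of arrows and proarrows. The composite $w;w'$ is formed by concatenating and then composing the two adjacent arrows. An arrow $f$ is regarded as the word $(f)$, which gives a functor $\D_0\to\Sigma$. A proarrow $p$ is regarded as the word $(1,p,1)$. The evaluation
\[ [w]=(f_0)_!\otimes p_1\otimes\dots\otimes p_n\otimes(f_n)_! \]
is a pseudofunctor from $\Sigma$ to the bicategory of proarrows. Taking as 2-cells $w\Rightarrow w'$ the globular cells $[w]\Rightarrow[w']$ therefore makes $\Sigma$ into a strict 2-category $\mathcal H$. In $\mathcal H$ there are coherent isomorphisms $p;q\cong p\otimes q$ and $1_A\cong y_A$. By (\ref{eq:mate}), cells $p\Rightarrow q$ over $(f,g)$ correspond to 2-cells $p;g\Rightarrow f;q$.

The second step is a Yoneda construction. Let $\mathscr S$ be the topos of presheaves on $\Sigma$. For each object $A$, let $\widehat A$ be the internal category $Z\mapsto\mathcal H(Z,A)^{op}$. A word $w\colon A\to B$ gives an internal functor $\widehat w\colon\widehat A\to\widehat B$ by $v\mapsto v;w$, and this is strictly functorial in $w$.

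An internal transformation $\alpha\colon\widehat{w'}\Rightarrow\widehat w$ consists of 2-cells $\alpha_v\colon v;w\Rightarrow v;w'$. Naturality in $Z$ forces $\alpha_v$ to be $\alpha_{1_A}$ whiskered by $v$. Conversely, whiskering any 2-cell $w\Rightarrow w'$ gives such a transformation, by interchange. So 2-cells $w\Rightarrow w'$ correspond to globular cells $\widehat w_!\Rightarrow\widehat{w'}_!$, compatibly with pasting. Using (\ref{eq:mate}) in $\prof(\mathscr S)$, the assignments
\[ KA=\widehat A,\qquad Kf=\widehat f,\qquad Kp=\widehat p_! \]
therefore define a pseudo-double functor $K\colon\D\to\prof(\mathscr S)$. Its comparison cells come from $p;q\cong p\otimes q$ and $1_A\cong y_A$. It is bijective on cells with any given boundary, but it need not be fully faithful on arrows.

The third step corrects this by gluing. For an internal category $X$, let $NX$ be the presheaf on $\D_0$ sending $A$ to the set of internal functors $KA\to X$. An object of $\C$ is an internal category $X$ together with a presheaf $S$ on $\D_0$ and a map $S\to NX$. A morphism $(X,S)\to(X',S')$ is an internal functor $\varphi$ together with a map $S\to S'$ over $N\varphi$. Let $\X$ be the double category with $\X_0=\C$ whose proarrows and cells are those of $\prof(\mathscr S)$ between the underlying internal categories and functors. It is an equipment, and a cell is opcartesian if its underlying cell is.

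For a proarrow $p\colon(X,S)\hto(X',S')$, consider the object
\[ T=\bigl(\top p,\ S\times_{NX}N\top p\times_{NX'}S'\bigr). \]
A morphism $(Y,V)\to T$ consists of an internal functor $Y\to\top p$ together with lifts of its two legs to $\C$. This is exactly an element of $p$ in $\X$. So $T$ is the tabulator, and it is strong because the underlying tabulator is. By Theorem \ref{thm:main}, $\X\simeq\Rel(\C,\R)$ for a relation system $\R$.

Finally, lift $K$ to $J\colon\D\to\X$ by putting $JA=(KA,\D_0(-,A))$, with structure map $f\mapsto Kf$. By the Yoneda Lemma, a morphism $JA\to JB$ is a pair $(\varphi,f)$ with $f\colon A\to B$. Evaluating at $1_A$ shows that the compatibility condition is exactly $\varphi=Kf$. So $J_0$ is fully faithful. Since $J$ is also bijective on cells with any given boundary, $J_1$ is fully faithful too.
\endproof

\remark
The functors $\D(A,B)\to\X(JA,JB)$ cannot in general be made essentially surjective. If tabulators are strong, then any $p\cong l^*\otimes r_!$ has a companion-conjoint reverse $q=r^*\otimes l_!$, and the units of $l_!\dashv l^*$ and $r_!\dashv r^*$ give a globular cell $p\Rightarrow p\otimes q\otimes p$. Now take the equipment with one object and one arrow, whose proarrows are the natural numbers under addition and whose only cells are identities. For $p=1$, there is no $q$ admitting such a cell.
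\endremark

\section{Prospectus}

Two questions are left open here.

The first concerns profunctors. Theorem \ref{thm:main} determines an equipment such as $\prof(\mathscr S)$ from its class of tabulating spans. It does not say intrinsically which pairs $(\C,\R)$ consist of the internal categories and two-sided discrete fibrations of some category $\mathscr S$. Exactness conditions on relation systems should answer this.

The second concerns Theorem \ref{thm:embedding}. The embedding constructed there is not claimed to preserve products, or any tabulators that $\D$ already has. It would be interesting to know which equipments embed in one with a comprehension scheme. This would be a double-categorical counterpart of the representation problem for allegories \cite{FS}.

\refs

\bibitem[Aleiferi, 2018]{Aleiferi} E. Aleiferi. ``Cartesian Double Categories with an Emphasis on Characterizing Spans.'' PhD Thesis, Dalhousie University, 2018, arXiv:1809.06940.

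\bibitem[van den Berg \& Garner, 2012]{BG} B. van den Berg and R. Garner. ``Topological and Simplicial Models of Identity Types.'' \textit{ACM Transactions on Computational Logic}, 13(1), 2012.

\bibitem[Carboni et al., 1997]{CJKP} A. Carboni, G. Janelidze, G.M. Kelly and R. Par\'e. ``On Localization and Stabilization for Factorization Systems.'' \textit{Applied Categorical Structures}, 5, pp. 1-58, 1997.

\bibitem[Carboni \& Walters, 1987]{CW} A. Carboni and R.F.C. Walters. ``Cartesian Bicategories I.'' \textit{Journal of Pure and Applied Algebra}, 49, pp. 11-32, 1987.

\bibitem[Cruttwell \& Shulman, 2010]{CS} G.S.H. Cruttwell and M.A. Shulman. ``A Unified Framework for Generalized Multicategories.'' \textit{Theory and Applications of Categories}, 24(21), pp. 580-655, 2010.

\bibitem[Day, 1972]{Day} B. Day. ``A Reflection Theorem for Closed Categories.'' \textit{Journal of Pure and Applied Algebra}, 2, pp. 1-11, 1972.

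\bibitem[Freyd \& Scedrov, 1990]{FS} P.J. Freyd and A. Scedrov. \textit{Categories, Allegories}. North Holland, 1990.

\bibitem[Grandis \& Par\'e, 2004]{GP} M. Grandis and R. Par\'e. ``Adjoints for Double Categories.'' \textit{Cahiers de Topologie et G\'eom\'etrie Diff\'erentielle Cat\'egoriques}, 45(3), pp. 193-240, 2004.

\bibitem[Hoshino \& Nasu, 2025]{HN} K. Hoshino and H. Nasu. ``Double Categories of Relations Relative to Factorisation Systems.'' \textit{Applied Categorical Structures}, 33, 2025, arXiv:2310.19428.

\bibitem[Kelly, 1991]{Kelly} G.M. Kelly. ``A Note on Relations Relative to a Factorization System.'' In Volume 1488 of \textit{Lecture Notes in Mathematics}, Springer, pp. 249-261, 1991.

\bibitem[Klein, 1970]{Klein} A. Klein. ``Relations in Categories.'' \textit{Illinois Journal of Mathematics}, 14, pp. 536-550, 1970.

\bibitem[Koudenburg, 2014]{Koudenburg} S.R. Koudenburg. ``On Pointwise Kan Extensions in Double Categories.'' \textit{Theory and Applications of Categories}, 29, 2014, arXiv:1402.0250.

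\bibitem[Lambert, 2022]{Lambert} M. Lambert. ``Double Categories of Relations.'' \textit{Theory and Applications of Categories}, 38, 2022, arXiv:2107.07621.

\bibitem[Lambert, 2026]{Lambert26} M. Lambert. ``Quantification in Double-Categorical Database Schemas.'' arXiv:2608.00913, 2026.

\bibitem[Lawler, 2015]{Lawler} F. Lawler. ``Fibrations of Predicates and Bicategories of Relations.'' arXiv:1502.08017, 2015.

\bibitem[Myers, 2020]{Myers} D.J. Myers. ``A Yoneda-Style Embedding for Virtual Equipments.'' arXiv:2003.02124, 2020.

\bibitem[Nasu, 2025]{Nasu} H. Nasu. ``Virtual Double Categories of Relations Relative to Fibrations.'' arXiv:2501.17869, 2025.

\bibitem[Niefield, 2012]{Niefield} S. Niefield. ``Span, Cospan, and Other Double Categories.'' \textit{Theory and Applications of Categories}, 26(26), pp. 729-742, 2012.

\bibitem[Pavlovi\'c, 1995]{Pavlovic} D. Pavlovi\'c. ``Maps I: Relative to a Factorisation System.'' \textit{Journal of Pure and Applied Algebra}, 99, pp. 9-34, 1995.

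\bibitem[Rijke et al., 2020]{RSS} E. Rijke, M. Shulman and B. Spitters. ``Modalities in Homotopy Type Theory.'' \textit{Logical Methods in Computer Science}, 16(1), 2020.

\bibitem[Shulman, 2008]{Shulman} M. Shulman. ``Framed Bicategories and Monoidal Fibrations.'' \textit{Theory and Applications of Categories}, 20(18), pp. 650-738, 2008.

\bibitem[Street \& Walters, 1973]{SW} R. Street and R.F.C. Walters. ``The Comprehensive Factorization of a Functor.'' \textit{Bulletin of the American Mathematical Society}, 79(5), pp. 936-941, 1973.

\endrefs

\end{document}
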